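# Arithmetic Hilbert–Samuel formula for relatively nef adelic line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the arithmetic Hilbert–Samuel theorem of Chen and Moriwaki from relatively ample to all relatively nef adelic line bundles over an adelic curve. In dimension $d$, the formula holds unchanged unless the numerical dimension is $d-1$. In that case it can fail, and one fixed ample twist restores it. For line bundles that are not big we also prove a formula at a finer scale, and in positive characteristic a two-term formula of Riemann–Roch type.

## Introduction

Let $L$ be a line bundle on a projective variety $X$ of dimension $d$. The estimate $h^0(nL)=(L^d)n^d/d!+o(n^d)$ holds as soon as $L$ is nef. If $L$ is nef but not big, the leading term vanishes, and the relevant invariant is the numerical dimension
$$r=\max\{j:(L^jA^{d-j})>0\},\qquad A\text{ ample}.$$
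For a fixed sufficiently ample $E$, Fujita's vanishing theorem shows that $h^0(nL+E)$ is a polynomial in $n$ of degree $r$.

In Arakelov geometry the Hilbert–Samuel formula goes back to Gillet and Soulé [GS]. Consider more generally a proper adelic curve with underlying field $K$, and an integral projective $K$-scheme $X$ of dimension $d$. *We assume throughout that $K$ is perfect or that $X$ is geometrically integral.* For an adelic line bundle $\overline N$ on $X$, put
$$D(\overline N)=D_X(\overline N)=\widehat{\deg}\big(H^0(X,N),\text{ supremum norms}\big).$$
Chen and Moriwaki [CM3, §4.5] proved that, if $\overline L$ is relatively ample, then
$$\lim_{n\to\infty}\frac{D(n\overline L)}{n^{d+1}/(d+1)!}=(\overline L^{d+1}).\tag{0.1}$$
The superior limit of this sequence is the $\chi$-volume $\widehat{\operatorname{vol}}_\chi(\overline L)$.

Luo [Lu] extended (0.1) to semiample line bundles with semipositive metrics, over a perfect field. Over number fields and function fields, Biswas and Cai [BC] treated relatively nef $\overline L$ with $L$ big, under hypotheses that include the finiteness of the asymptotic minimal slope. For arithmetically nef Hermitian line bundles, Moriwaki [Mo] had proved the analogous formula for the number of small sections.

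The arguments of [CM3], [Lu] and [BC] use a lower bound, linear in $n$, for the minimal slope of $H^0(X,nL)$. No such bound exists for a general relatively nef line bundle, even a big one (Example 3.6). Our first result needs none.

**Theorem A.** *Let $\overline L$ be a relatively nef adelic line bundle on $X$, of numerical dimension $r$. For an adelic line bundle $\overline E$, consider the equality*
$$\lim_{n\to\infty}\frac{D(n\overline L+\overline E)}{n^{d+1}/(d+1)!}=(\overline L^{d+1}).\tag{HS}$$

1. *There is an ample line bundle $E_0$ such that* (HS) *holds whenever $H^0(X,E-E_0)\ne0$.*
2. *If $r\neq d-1$, then* (HS) *holds for every $\overline E$. In particular $\widehat{\operatorname{vol}}_\chi(\overline L)=(\overline L^{d+1})$.*
3. *If $r=d-1$, then $\widehat{\operatorname{vol}}_\chi(\overline L)=0\geqslant(\overline L^{d+1})$. Strict inequality occurs in every dimension $d\geqslant1$.*

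For a line bundle of degree zero on a curve over a number field, (1) says that $-D(n\overline L+\overline E)$ grows like a Néron–Tate height. This case is known: see Faltings [Fa], Hriljac [Hr], and the computation in [Ye, §4].

When $r\leqslant d-2$, both sides of (HS) turn out to vanish, and we look for a finer formula. For an integral closed subscheme $Z$, put $h_{\overline L}(Z)=(\overline L|_Z^{\dim Z+1})$. For $j\geqslant r$ this defines a linear form on $CH_j(X)_{\mathbb Q}$.

**Theorem B.** *Let $\overline L$ be relatively nef, of numerical dimension $r<d$.*

1. *One has $h_{\overline L}(Z)=0$ whenever $\dim Z\geqslant r+2$.*
2. *Let $\overline A$ be an adelic line bundle with $A$ ample. If $k\to\infty$ and $k/n\to0$, then*
$$\frac{D(n\overline L+k\overline A)}{n^{r+2}k^{d-r-1}}\longrightarrow\frac{h_{\overline L}(A^{d-r-1})}{(r+2)!\,(d-r-1)!}.$$

In positive characteristic we can keep the twist fixed and determine the next term too.

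**Theorem C.** *Let $K$ be an infinite perfect field of characteristic $p>0$, and let $X$ be smooth and geometrically integral. Let $\overline L$ be relatively nef, of any numerical dimension $r$. Let $\overline E=\overline E_1+k\overline A$, where $\overline E_1$ is arbitrary, $A$ is very ample, and $k$ is a fixed large integer. Then*
$$D(n\overline L+\overline E)=\frac{h_{\overline L}(\tau_{r+1}(E))}{(r+2)!}\,n^{r+2}+\frac{h_{\overline L}(\tau_r(E))}{(r+1)!}\,n^{r+1}+o(n^{r+1}),$$
*where $\tau_j(E)$ is the $j$-dimensional component of $\operatorname{ch}(E)\operatorname{td}(T_X)\cap[X]$.*

For $r=d$ this is (HS). We expect Theorem C to hold in characteristic zero, but we have not proved it. Theorems A and B hold in every characteristic.

The proof compares $n\overline L+\overline E$ with $n\overline L+m\overline A$, where $m/n$ tends to zero so slowly that (0.1) still applies. Adding an effective divisor can increase $D$ only by a small amount. This gives the lower bound in (HS), and also the upper bound when $L$ is big. When $L$ is not big, we extend sections from hyperplane sections with a loss of norm that is integrable over the places. For this we use the Ohsawa–Takegoshi theorem and the vanishing theorems on absolute integral closures of Hochster–Huneke [HH] and Bhatt [Bh]. Methods of this kind were applied to non-Archimedean metrics by Fang, Gubler and Künnemann [FGK].

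Chapter 1 compares norms and degrees, and Chapter 2 proves the extension theorem. Chapter 3 proves Theorem A, except for (2) when $r\leqslant d-2$. That case and Theorem B are treated in Chapter 4, and Theorem C in Chapter 5.

### Notation and preliminaries

**0.1.** We fix a proper adelic curve $(K,(\Omega,\mathcal A,\nu),\phi)$ as in [CM3]. Thus $K$ is countable or $\mathcal A$ is discrete, and the set of Archimedean places has finite measure. Its indicator function is $1_\infty$. The symbol $\mathbb K$ denotes a complete valued extension of a completion $K_\omega$.

A *variety* is an integral, geometrically reduced, projective $K$-scheme. We write line bundles additively. *Effective* only means that the underlying line bundle has a non-zero section. The letters $C$ and $c$ denote a constant and a non-negative integrable function on $\Omega$. They may change from line to line, but never depend on the varying exponents $n,k,m,\ldots$

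**0.2.** We use the following facts from [CM1, §§4.1, 4.3]. If an injection $V\to W$ of adelic vector bundles has norm at most $e^{b(\omega)}$, then $\widehat\mu_{\max}(V)\leqslant\widehat\mu_{\max}(W)+\int b\,d\nu$. If it is bijective, then $\widehat{\deg}\,V\leqslant\widehat{\deg}\,W+\dim V\int b\,d\nu$. For a filtration of any length of a bundle of rank $h$, the degree is the sum of the degrees of the subquotients, up to $O(h\ln h)$.

**0.3.** Two adelic metric families on one line bundle are at distance at most $c(\omega)$ [CM1, §6.1]. An adelic line bundle is *relatively ample* if its underlying bundle is ample and its metrics are semipositive, that is, uniform limits of roots of quotient metrics. We call $\overline L$ *relatively nef* if, for some $\overline A_0$, the bundle $n\overline L+\overline A_0$ is relatively ample for all $n\geqslant0$. This is equivalent to the definition in [CM3, §5.1] and is stable under pull-back. One may take $A_0$ very ample.

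Arithmetic intersection numbers are invariant under algebraic extensions of $K$ and satisfy the projection formula [CM2, Theorems 4.3.6 and 4.4.9].

**0.4.** Let $L$ be nef of numerical dimension $r$, and let $A$ be ample. Then $L^{r+1}$ is numerically trivial. Fujita's theorem [Fuj] states that $H^i(X,\mathcal F(nL+kA))=0$ for $\mathcal F$ coherent, $i>0$, $n\geqslant0$ and $k\geqslant k(\mathcal F)$. With the Riemann–Roch theorem [Ful, Chapter 18], it gives
$$h^0(\mathcal F(nL+kA))=O(n^rk^{d-r})\qquad(1\leqslant k\leqslant n).$$
For fixed large $k$ it also gives $h^0(nL+kA)\sim v(k)n^r$, where $v$ is a polynomial of degree $d-r$ with positive leading coefficient.

If $\overline L$ is relatively nef, every mixed Monge–Ampère measure containing more than $r$ copies of $\overline L$ vanishes. Indeed, when the other factors are relatively ample, it is a limit of positive measures whose masses tend to zero. By the induction formula [CM2, Proposition 4.4.4], $h_{\overline L}$ therefore factors through $CH_j(X)$ for $j\geqslant r$.

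## Chapter 1. Comparison of norms and degrees

In this chapter $X$ is any variety of dimension $d$. We fix finitely many adelic line bundles $\overline L_i$, adding to the list when convenient. For $\overline N=\sum n_i\overline L_i$, put $|N|=1+\sum|n_i|$.

Choose a finite separable morphism $\pi:X\to\mathbb P^d$ such that $H=\pi^*\mathcal O(1)$ makes all the $H\pm L_i$ globally generated. One can take for $H$ a multiple of any given ample bundle. We metrize $H$ by $\max|x_i|=1$ and put $P=K[x_0,\ldots,x_d]$. On $P_m$, the supremum norm equals the maximum of the coefficients up to a factor $e^{Cm1_\infty}$.

### 1.1. Division with estimates

**Lemma 1.1.** *Let $M\subseteq P^e$ be a graded submodule. There are finitely many homogeneous $g_j\in M$, and a graded $K$-linear map $\operatorname{rem}:P^e\to P^e$ with kernel $M$, such that every $y\in P_m^e\otimes\mathbb K$ can be written*
$$y=\sum F_jg_j+\operatorname{rem}(y),\qquad\|F_j\|,\ \|\operatorname{rem}(y)\|\leqslant e^{(m+1)c}\|y\|.$$

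*Proof.* Let $(g_j)$ be a Gröbner basis. Choose integral weights on the variables and basis vectors such that the leading term of each $g_j$ has larger weight than its other terms. Fix one reduction step for each reducible monomial, and perform these steps simultaneously. This linear operation has norm at most $e^c$ for the sum of the absolute values of the coefficients, or for their maximum if $\omega$ is non-Archimedean. It lowers the largest weight of a reducible monomial that occurs. The weights in degree $m$ lie in an interval of length $O(m+1)$, so the division ends after $O(m+1)$ rounds. ∎

A *metrized sheaf* is a sheaf $\mathcal G=f_*E$, where $f:Z\to X$ is a finite disjoint union of generically étale alterations and $\overline E$ is an adelic line bundle on $Z$. We give $H^0(\mathcal G\otimes N)=H^0(Z,E+f^*N)$ the supremum norms, and denote its degree by $D(\mathcal G\otimes\overline N)$. A linear map depending on $N$ is *controlled* if, over every $\mathbb K$, it preserves norms up to a factor $e^{|N|c}$.

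**Proposition 1.2.** *Let $\mathcal G$ be a metrized sheaf.*

1. *There is a controlled $K$-linear injection of $H^0(\mathcal G\otimes N)$ into a space $K^I$ with the maximum norms, where $\#I=O(|N|^d)$.*
2. *An injection $\mathcal G'\to\mathcal G$ of metrized sheaves induces a controlled map on sections.*
3. *For a coherent subsheaf $\mathcal F\subseteq\mathcal G$, the quotient $H^0(\mathcal G\otimes N)/H^0(\mathcal F\otimes N)$ has maximal slope at most $C|N|$.*
4. *Let $\sigma$ be a non-zero section of an adelic line bundle $\overline B$. The map $\sigma^m:H^0(N)\to H^0(N+mB)$ preserves norms up to $e^{(|N|+m)c}$, and its cokernel has maximal slope at most $C(|N|+m)$.*

*Proof.* Fix finite generating sets of sections of the $H\pm L_i$. Let $\rho$ run over the sections $\prod\rho_i^{|n_i|}$ of $(|N|-1)H-N$, where $\rho_i$ is a generator of $H-\operatorname{sgn}(n_i)L_i$. The function $\max_\rho|\rho|$ is within a factor $e^{|N|c}$ of $1$. Hence $s\mapsto(\rho s)_\rho$ is controlled, and in (1) and (2) we may assume $N=mH$.

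Put $M=\bigoplus_{m\geqslant0}H^0(\mathcal G(mH))$. Choose sections $b_1,\ldots,b_e$ of some $af^*H-E$ that form a basis over the function field of $\mathbb P^d$. By separability and the normality of $\mathbb P^d$, the formula $\iota(s)=(\operatorname{Tr}(b_is))_i$ defines a $P$-linear injection $M\to P^e$. It satisfies $\|\iota(s)\|\leqslant e^c\|s\|$. For a graded submodule $M'\subseteq M$, Lemma 1.1 gives fixed $g_j\in M'$ such that every $s\in M'_m\otimes\mathbb K$ can be written
$$s=\sum F_jg_j,\qquad\|F_j\|\leqslant e^{(m+1)c}\|\iota(s)\|.\tag{1.1}$$
The case $M'=M$ proves (1). It also bounds the norm of any homomorphism of metrized sheaves on sections. Taking for $M'$ the module of $\mathcal G'$ gives the opposite bound in (2).

For (3), choose the $\rho_i$ in $H^0(aH\pm L_i)$, with $a$ large, so that they do not vanish at the associated points of $\mathcal G/\mathcal F$. Let $M'$ be the module of $\mathcal F$. The map $s\mapsto\operatorname{rem}(\iota(\rho s))$ embeds the quotient in some $K^I$, with norm at most $e^{|N|c}$. Now apply 0.2.

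For (4), let $s\in H^0(X_{\mathbb K},aH)$, and let $F_i\in P_{ia}\otimes\mathbb K$ be the coefficients of its characteristic polynomial over $\mathbb P^d$. Then $\|s\|=\max\|F_i\|^{1/i}$ up to $e^{C1_\infty}$. For a homogeneous polynomial $F$, the inequalities of Gauss and Gelfond for products of polynomials therefore give
$$\|Fs\|\geqslant e^{-C(1+a+\deg F)1_\infty}\|F\|\,\|s\|.\tag{1.2}$$
Taking a norm shows that $\sigma$ divides a non-zero polynomial $F$. Inequality (1.2), applied to $F^m$ and the $\rho s$, gives the lower bound for $\|\sigma^ms\|$. The upper bound is clear. Finally, filter the cokernel by powers of $\sigma$, and apply (3) to the ideal of $\sigma$. ∎

### 1.2. Adding an effective divisor

Let $(\overline N_n)$ and $(\overline N'_n)$ be sequences with $|N_n|=O(n)$. We write $\overline N_n\preceq\overline N'_n$ if their difference $\overline N'_n-\overline N_n$ is a combination of finitely many fixed effective adelic line bundles, with non-negative integral coefficients that are $o(n)$.

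**Proposition 1.3.**

1. *For an injection $\mathcal G'\to\mathcal G$ of metrized sheaves,*
$$D(\mathcal G\otimes\overline N)\leqslant D(\mathcal G'\otimes\overline N)+C|N|\,h^0(\mathcal G\otimes N).$$
2. *One has $-C|N|^{d+1}\leqslant D(\overline N)\leqslant C|N|\,h^0(N)$.*
3. *If $\overline N_n\preceq\overline N'_n$, then $D(\overline N'_n)-D(\overline N_n)$ is at most $Cn\,h^0(N'_n)$, and also at most $o(n^{d+1})$.*

*Proof.* Assertion (1) and the upper bound in (2) follow from Proposition 1.2 and 0.2. In the notation of Proposition 1.2(4), put $h=h^0(N+mB)$. Then
$$D(\overline N+m\overline B)\leqslant\widehat{\deg}(\sigma^mH^0(N))+C(|N|+m)\big(h-h^0(N)\big)+Ch\ln h.\tag{1.3}$$
Hence $D(\overline N+m\overline B)\leqslant D(\overline N)+C(|N|+m)h$. This gives the first bound in (3). Applied to the bundles $H\pm L_i$, it reduces the lower bound in (2) to $N=mH$. That case follows from Hadamard's inequality for a basis consisting of monomials times fixed generators.

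For the second bound in (3), it suffices to treat $\overline N'_n=\overline N_n+m\overline B$ with $m=o(n)$. Then $h-h^0(N_n)=O(mn^{d-1})$, so the last two terms of (1.3) are $o(n^{d+1})$.

Fix $\omega$ and $\varepsilon>0$. We claim that, for some $\delta>0$ and all $N$, $m$, $s$,
$$\|\sigma^ms\|\geqslant\delta^me^{-2\varepsilon(|N|+m)}\|s\|.\tag{1.4}$$
If $\omega$ is non-Archimedean, cover $X_\omega^{\rm an}$ by finitely many affinoid domains on which our bundles are trivial, with metrics within $\varepsilon$ of constant ones. On a reduced affinoid algebra the supremum norm is equivalent to the Banach norm, and maps of finite modules are strict [Be, §2.1]. Thus $\sup|\sigma u|\geqslant\delta\sup|u|$ on each domain.

If $\omega$ is Archimedean, cover a resolution of $X_\omega(\mathbb C)$ by small closed polydiscs with the same property for the metrics. By Weierstrass preparation we may arrange that $\sigma\ne0$ where $|z_1|$ is maximal. The maximum principle in $z_1$ gives the same inequality. This proves (1.4).

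The difference $\widehat{\deg}(\sigma^mH^0(N_n))-D(\overline N_n)$ is the integral of the logarithm of a ratio of determinant norms. The integrand is at most $n^{d+1}c$ by Proposition 1.2(4). At each place it is at most $o(n^{d+1})$ by (1.4). Fatou's lemma concludes the proof. ∎

## Chapter 2. Extension of sections

In this chapter $K$ is perfect and infinite, and $X$ is smooth and geometrically integral of dimension $d\geqslant1$. Let $\overline L$ be relatively nef, and let $\overline A$ be an adelic line bundle with $A$ very ample.

**Theorem 2.1.** *There is an integer $k_0$ with the following property. Let $l\geqslant1$, and let $Y\in|lA|$ be smooth. For $n\geqslant0$ and $k\geqslant k_0+l$, the restriction map*
$$H^0(X,nL+kA)\longrightarrow H^0(Y,nL+kA)$$
*is surjective, and the quotient norm is at most $e^{(n+k)c}$ times the supremum norm on $Y$. The function $c$ may depend on $Y$.*

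Quotient norms on subquotients of $K_\omega^I$ are unchanged by extension of scalars. By Proposition 1.2(1), it therefore suffices to extend sections over an algebraically closed, non-trivially valued $\mathbb K$.

The positivity of $\overline L$ enters through the decomposition
$$nL+jA+F=(nL+A_0)+(jA+F-A_0).\tag{2.1}$$
For a fixed line bundle $F$ and large $j$, it gives the left side a semipositive metric at distance at most $(n+j)c$ from the metric defined by any fixed adelic structures on $L$, $A$ and $F$.

### 2.1. Archimedean places

We use this case of the Ohsawa–Takegoshi–Manivel theorem [De]. Let $A$ and $M$ be smooth Hermitian line bundles on a projective manifold, with curvatures $c_1(M)\geqslant c_1(A)\geqslant0$. Let $\sigma\in H^0(lA)$ satisfy $|\sigma|\leqslant1$ and have a smooth divisor $Y$. Then every section $s$ of $(K_X+lA+M)|_Y$ has an extension $\tilde s$ with
$$\int_X|\tilde s|^2\leqslant C(l)\int_Y|s/d\sigma|^2.$$

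Embed $X$ in a product of projective spaces so that $L$ and $K_X$ are restrictions of line bundles and $A$ comes from one factor. We may use the Fubini–Study metrics. Let $\theta$ be the Kähler form of the Segre embedding.

For a smooth subvariety $W$ of dimension $w$, the metric induced by $\theta$ on $K_W(w+1)$ is, up to a constant, the pull-back of a Fubini–Study metric by the Gauss map. That map is defined over $K$. Hence the metrics induced on $K_X$ and $K_Y$ are within $c$ of adelic ones.

Apply the theorem to $M=nL+(k-l)A-K_X$. For $k-l$ large, (2.1) gives $M-A$ a semipositive metric, which we approximate by a smooth one. After normalizing $\sigma$, we obtain
$$\int_X|\tilde s|^2\theta^d\leqslant e^{(n+k)c}\|s\|^2.$$
A holomorphic function $u$ on a $d$-dimensional analytic subset of the unit ball, passing through $0$, satisfies $|u(0)|^2\leqslant C_d\int|u|^2$. Move any given point of $X$ to the origin by unitary transformations, and trivialize the bundles on that ball. This gives
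$$\|\tilde s\|^2\leqslant e^{C(n+k)}\int_X|\tilde s|^2\theta^d,$$
with $C$ independent of $\omega$. Theorem 2.1 follows at the Archimedean places.

### 2.2. Vanishing up to alteration

Let $\mathbb K$ be non-Archimedean, with valuation ring $R$, and put $Q=\mathbb K/R$. Let $\mathscr Z$ be an integral flat projective $R$-scheme of relative dimension $d$. A cohomology class *dies* if it vanishes on some projective alteration of $\mathscr Z$.

**Lemma 2.2.** *Let $\mathscr N$ be a globally generated line bundle on $\mathscr Z$ with big generic fibre. For $i<d$, every class in $H^i(\mathscr Z,\mathscr N^{-1}\otimes_RQ)$ dies.*

*Proof.* The data descend to a flat projective family over a finitely generated subring of $R$. Alter the base to make it regular [dJ]. The point with values in $R$ lifts, since $\mathbb K$ is algebraically closed. We obtain an excellent regular local ring $(T,\mathfrak m)$ dominated by $R$, and an integral flat model $\mathscr Z_T$ of dimension $\dim T+d$.

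If the residue characteristic is positive, put $\mathcal C=\varinjlim R\Gamma(\mathscr Z',\mathscr N^{-1})$, where $\mathscr Z'$ runs over the finite integral covers of $\mathscr Z_T$. Then
$$H^i(R\Gamma_{\mathfrak m}\mathcal C)=0\qquad\text{for }i<\dim T+d.\tag{2.2}$$
This is the vanishing theorem of [HH] and [Bh], in the form of [B+, §3]. It holds for a big and semiample line bundle on any integral scheme proper over an excellent local ring of positive residue characteristic.

In residue characteristic zero, put $\mathcal C=R\Gamma(\mathscr Z',\mathscr N^{-1})$ for a resolution $\mathscr Z'$ of $\mathscr Z_T$. Then (2.2) is the local dual of the relative Kawamata–Viehweg theorem.

The $T$-module $Q$ is $\mathfrak m$-power torsion and has Tor-dimension at most $\dim T$. Hence $\mathcal C\otimes^L_TQ=R\Gamma_{\mathfrak m}\mathcal C\otimes^L_TQ$ has no cohomology in degrees less than $d$. By flatness, the given class lies in $H^i(R\Gamma(\mathscr Z_T,\mathscr N^{-1})\otimes^L_TQ)$. It therefore vanishes for some $\mathscr Z'$, and hence on an integral component of $\mathscr Z'\otimes_TR$ dominating $\mathscr Z$. ∎

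We call a line bundle on $\mathscr Z$ *$\delta$-positive* if its generic fibre is ample and has a semipositive metric at distance at most $\delta$ from the model metric.

**Lemma 2.3.**

1. *Let $\mathscr N$ be $\delta$-positive, let $i<d$ and let $\xi\in H^i(\mathscr N^{-1}\otimes Q)$. Then $a\xi$ dies whenever $|a|<e^{-2\delta}$.*
2. *No non-zero class in $H^d(\mathbb P^d_R,\mathcal O(-d-1)\otimes Q)=Q$ dies.*

*Proof.* (1) By semipositivity, some multiple $qN$ of the generic fibre has sections $s_j$ such that $|a|<\max|s_j|^{1/q}\leqslant1$ everywhere, for the model metric. On an alteration we have $s_j=u_j^q$, and the $u_j$ generate a model $\mathscr N'$ of $N$.

After a further blow-up, $a\mathscr N\subseteq\mathscr N'\subseteq\mathscr N$. Indeed, we can arrange that each ratio of local generators, or its inverse, is regular. The inequalities on norms then give the inclusions, because closed points of the special fibre lift to $R$-points. Multiplication by $a$ on $\mathscr N^{-1}$ thus factors through $\mathscr N'^{-1}$, and Lemma 2.2 applies.

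(2) The Koszul complex of $x_0,\ldots,x_d$ gives a map $H^0(\mathcal O\otimes Q)\to H^d(\mathcal O(-d-1)\otimes Q)$. It is bijective on $\mathbb P^d_R$. By Lemma 2.2 it is injective in the direct limit over alterations. Moreover, $Q\to H^0(\mathcal O\otimes Q)$ is injective on every alteration, since each has an $R$-point. ∎

### 2.3. Cohomology of models

Choose finite linear projections $\pi_1,\ldots,\pi_g:X\to\mathbb P^d$ from the embedding by $A$, whose étale loci cover $X$. A *model* is given by an embedding of $X$, over some extension of $K$, in a product of projective spaces. We require that the $\pi_i$ be among the projections, and that $L$ and $K_X$ be restrictions of line bundles on the product.

For a non-Archimedean absolute value, let $\mathscr X$ be the closure of $X_{\mathbb K}$ over $R$. It carries line bundles $\mathscr L$, $\mathscr K$ and $\mathscr A=\pi_1^*\mathcal O(1)$ extending $L$, $K_X$ and $A$. It is finite over some $\mathbb P^d_R$, so its quasi-coherent cohomology vanishes in degrees greater than $d$.

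The following construction makes constants uniform in the absolute value. Any finite collection of coherent sheaves and short exact sequences is defined, together with the model, over a finitely generated field. By the properness of Hilbert and Quot schemes, this field is the function field of an integral projective $\mathbb Z$-scheme over which the closure of $X$ is flat and the sheaves and sequences have flat extensions.

Cover this base by finitely many affine schemes $\operatorname{Spec}T$. Each $R$ contains one of the rings $T$, and we pull the extensions back to $\mathscr X$. A homomorphism between generic fibres extends after multiplication by some non-zero $t\in T$. In particular, any two extensions of one sheaf are isogenous.

Below, $t$ denotes such an element. It is taken from a finite set independent of the absolute value. For a model defined over $K$, we thus have $\big|\ln|t|_\omega\big|\leqslant c(\omega)$.

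Let $\mathscr N$ range over the $\delta$-positive restrictions of line bundles on the product. A family of $R$-modules depending on $\mathscr N$ is *negligible* if it is killed by all $a$ with $|a|<|t|e^{-C\delta}$. Here $t$ and $C$ must be independent of $\mathscr N$ and $\delta$, and $C$ must also be independent of the model and of the absolute value. This property is stable under subquotients and extensions.

**Proposition 2.4.** *For every coherent sheaf $\mathcal F$ on $X$ there is $j_0$, independent of the model, such that $H^i(\mathscr X,\mathscr F\otimes\mathscr N\otimes\mathscr A^j)$ is negligible for $i>0$, uniformly in $j\geqslant j_0$. Here $\mathscr F$ is the chosen extension of $\mathcal F$.*

*Proof.* Tensoring by $\mathscr A$ preserves $\delta$-positivity, so uniformity in $j$ is automatic. The first step follows the construction of test elements from traces in tight closure theory.

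**Step 1.** Let $\pi$ be one of the $\pi_i$, and put $\mathscr J=\pi^*\mathcal O(d+1)$. Let $\eta\in H^0(X,K_X+(d+1)A)$ be the Serre dual of
$$\operatorname{Tr}_\pi:H^d(X,\pi^*\mathcal O(-d-1))\longrightarrow H^d(\mathbb P^d,\mathcal O(-d-1))=K.$$
This section does not vanish where $\pi$ is étale. *We show that multiplication by $t\eta$ on $H^i(\mathscr N)$ has negligible image for $i>0$.*

Suppose that $\theta\in H^d(X_{\mathbb K},\mathscr J^{-1})$ has an image in $H^d(\mathscr J^{-1}\otimes Q)$ that dies. On a suitable alteration of $\mathbb P^d_R$, the class $\operatorname{Tr}_\pi\theta$ is the sum of the conjugates of $\theta$, and each of them has zero image with coefficients in $Q$. Lemma 2.3(2) gives
$$\operatorname{Tr}_\pi\theta\in R.\tag{2.3}$$

Over $T$, the relative dualizing complex is generically isomorphic to $\mathscr K[d]$. There are thus maps in both directions, equal generically to $t$ times this isomorphism and to $t$ times its inverse. Apply Grothendieck duality over $T$ and extend scalars to $R$. For $\mathscr N'=\mathscr N\otimes\mathscr J$ we get a cup-product pairing
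$$H^i(\mathscr K\otimes\mathscr N')\times H^{d-i}(\mathscr N'^{-1}\otimes Q)\longrightarrow Q$$
whose left kernel is killed by $t^2$. Here we use that, for a perfect $R$-complex $\mathcal C$, the map $H^{-j}(\mathcal C^\vee)\to\operatorname{Hom}(H^j(\mathcal C\otimes Q),Q)$ is injective. This is checked by splitting $\mathcal C$ into shifts of $R$ and of complexes $[R\to R]$.

Let $\zeta\in H^i(\mathscr N)$, $\xi\in H^{d-i}(\mathscr N'^{-1}\otimes Q)$ and $|a|<e^{-2\delta}$. By Lemma 2.3(1), the class $\zeta\cup a\xi$ dies. It lifts to a class $\theta$ as above, since $H^{d+1}(\mathscr J^{-1})=0$. By (2.3), $at\eta\zeta$ pairs to zero with $\xi$. As $\xi$ is arbitrary, $t^2\cdot at\eta\zeta=0$.

**Step 2: the case $\mathcal F=\mathcal O_X$.** Multiply the sections $\eta$ by generators of $bA-K_X-(d+1)A$, for a fixed large $b$. We obtain sections $u_\alpha$ of $\mathscr A^b$ without common zero on $X$, each of which acts on $H^i(\mathscr N)$ with negligible image for $i>0$. Their ideal contains some $t$, so $t$ kills the homology sheaves of their Koszul complex.

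Tensor this complex by $\mathscr N\otimes\mathscr A^j$, and consider its hypercohomology spectral sequence. Up to a negligible module, $H^i(\mathscr N\otimes\mathscr A^j)$ is an extension of the image of the $u_\alpha$ and of subquotients of sums of
$$H^{i+q-1}(\mathscr N\otimes\mathscr A^{j-qb}),\qquad 2\leqslant q\leqslant d+1-i.$$
Descending induction on $i$ proves the assertion.

**Step 3.** In general, choose an exact sequence $0\to\mathcal F'\to\mathcal O_X(-aA)^{\oplus b}\to\mathcal F\to0$. Step 2 and another descending induction on $i$ conclude the proof. ∎

The lattice $H^0(\mathscr X,\mathscr F\otimes\mathscr N)$ defines a norm on $H^0(X_{\mathbb K},\mathcal F\otimes N)$, for any line bundle $\mathscr N$ restricted from the product.

**Lemma 2.5.** *Let $\mathcal F=f_*E$, where $f:Z\to X$ is a finite morphism from a variety and $\overline E$ is an adelic line bundle on $Z$. Give $N$ its model metric.*

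1. *For a model defined over $K$, the lattice norm and the supremum norm differ by at most $e^{|N|c}$.*
2. *For any fixed model and absolute value, they differ by a factor independent of $\mathscr N$.*

*Proof.* (1) A fixed twist of $\mathscr F$ is generated by finitely many global sections over $T$, whose supremum norms are at most $e^c$. This bounds the supremum norm by the lattice norm.

Conversely, apply (1.1) on $Z$. Take for $H$ a large multiple of the Segre polarization, and for the $\rho$ monomials in the coordinates. The generators $g_j$, and multiplication by each variable $x_i$, extend to the model after multiplication by $t$. So every $\rho s$ has lattice norm at most $e^{|N|c}\|s\|$. The $\rho$ generate their line bundle on $\mathscr X$, so the same bound holds for $s$.

(2) Use a finite affine cover of $\mathscr X$ that trivializes the line bundles of the product. On each member, the assertion is the equivalence of the supremum and Banach norms over a reduced affinoid algebra. ∎

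*End of the proof of Theorem 2.1.* Take a model defined over $K$. By (2.1), there is $j_1$ such that $\mathscr L^n\otimes\mathscr A^{j_1}$ is $(n+1)c$-positive for all $n$. Put $k_0=j_0+j_1$, where $j_0$ is given by Proposition 2.4 for $\mathcal O_X$.

Extend the sequence $0\to\mathcal O_X(-Y)\to\mathcal O_X\to\mathcal O_Y\to0$ to flat sheaves. Its first term is isogenous to $\mathscr A^{-l}$. For $k\geqslant k_0+l$, the restriction map on the lattices of $\mathscr L^n\otimes\mathscr A^k$ therefore has negligible cokernel. Lemma 2.5(1) gives the required estimate. ∎

## Chapter 3. Arithmetic Hilbert–Samuel formula

We return to the hypotheses of Theorem A, with $d\geqslant1$, the case $d=0$ being immediate from (0.1). Put $\Lambda=(\overline L^{d+1})/(d+1)!$, and fix $\overline A_0$ as in 0.3 with $A_0$ very ample.

### 3.1. Lower bound and case of a big line bundle

**Lemma 3.1.** *There is a sequence $m_n\to\infty$ with $m_n=o(n)$, eventually larger than any prescribed sequence that is $o(n)$, such that*
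$$D(n\overline L+m_n\overline A_0)=\Lambda n^{d+1}+o(n^{d+1}).$$

*Proof.* Fix $q\geqslant1$, and put $\overline M=q\overline L+\overline A_0$ and $a=\lfloor n/q\rfloor$. For a constant $b$,
$$(a-b)\overline M\preceq n\overline L+a\overline A_0\preceq(a+b)\overline M.$$
By (0.1) and Proposition 1.3(3), the quotient $D(n\overline L+a\overline A_0)/n^{d+1}$ tends to $((\overline L+q^{-1}\overline A_0)^{d+1})/(d+1)!$. Now let $q$ tend to infinity slowly enough with $n$. ∎

**Proposition 3.2.** *For every $\overline E$, one has $\liminf D(n\overline L+\overline E)/n^{d+1}\geqslant\Lambda$. If $L$ is big, then* (HS) *holds.*

*Proof.* The first assertion follows from Proposition 1.3(3), since $n\overline L+\overline E\preceq n\overline L+m_n\overline A_0$.

If $L$ is big, choose $b$ such that $bL$, $bL-A_0$ and $bL+E$ are effective. Put $m^*=\max_{i\leqslant n}m_i$ and $n'=n-b(m^*+1)$. Then
$$n\overline L+\overline E=(n'\overline L+m_{n'}\overline A_0)+m_{n'}(b\overline L-\overline A_0)+(m^*-m_{n'})b\overline L+(b\overline L+\overline E).$$
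Thus $n'\overline L+m_{n'}\overline A_0\preceq n\overline L+\overline E$. Since $n'/n\to1$, the upper bound follows. ∎

### 3.2. Case of a line bundle that is not big

**Remark 3.3** (reduction to the smooth case). By Proposition 1.2(1), the number $-D(\overline N)$ is the height of a subspace of $K^I$, up to $O(|N|h^0(N))$. Algebraic extensions of $K$ therefore change it only by this amount, which is harmless when $r<d$.

We first make $K$ perfect. By [dJ] there is then a generically étale alteration $f:Z\to X$, of degree $e$, with $Z$ smooth and projective. For a line bundle $B$ on $Z$ and an ample $A$ on $X$, the torsion-free sheaf $f_*B$ embeds in $\mathcal O_X(aA)^{\oplus e}$ for large $a$. Likewise, $\mathcal O_X(-aA)^{\oplus e}$ embeds in $f_*B$. Proposition 1.3(1) gives
$$eD_X(\overline N+a\overline A)\leqslant D_Z(f^*\overline N+\overline B)\leqslant eD_X(\overline N-a\overline A),\tag{3.1}$$
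each inequality holding up to $O(|N|h^0(N+aA))$. After a finite extension of $K$, or passage to its algebraic closure if $K$ is finite, the components of $Z$ satisfy the hypotheses of Chapter 2.

**Theorem 3.4.** *Theorem A(1) holds.*

*Proof.* We may assume $r<d$. By Proposition 3.2, only the upper bound remains.

Suppose first that the hypotheses of Chapter 2 hold. Let $Y=\operatorname{div}(\sigma)\in|A|$ be smooth, and let $k_0\leqslant k\leqslant n$. Filter $H^0(nL+kA)$ by the subspaces $\sigma^{k-j}H^0(nL+jA)$. By Proposition 1.2(4) and Theorem 2.1, for $j>k_0$ the subquotient is $H^0(Y,nL+jA)$, with its norms changed by at most $e^{nc}$. Hence
$$D_X(n\overline L+k\overline A)=D_X(n\overline L+k_0\overline A)+\sum_{j=k_0+1}^kD_Y(n\overline L+j\overline A)+O(n^{r+1}k^{d-r}).\tag{3.2}$$

Take $\overline A=\overline A_0$ and $k=m_n$. Each term of the sum is $O(n^d)$ by Proposition 1.3(2). Both the sum and the error term are thus $o(n^{d+1})$. Lemma 3.1 gives (HS) for $\overline E=k_0\overline A_0$.

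In general, this proves (HS) on $Z$ for some twist $\overline B$. The first inequality in (3.1) and the projection formula give the upper bound on $X$ for the twist $a\overline A$. Put $E_0=aA$, and apply Proposition 1.3(3). ∎

### 3.3. Sections without twist

**Proposition 3.5.** *If $L$ is not big, then $D(n\overline L)=O(n^d)$ and $(\overline L^{d+1})\leqslant0$.*

*Proof.* Proposition 1.3(2) gives $D(n\overline L+\overline E)\leqslant Cn^d$. By Theorem 3.4, this implies the second assertion.

For the lower bound, put $V_n=H^0(X,nL)$ for $n\geqslant1$. We may assume that some $V_n$ is non-zero. Ratios of sections generate a field of transcendence degree $\kappa<d$. By the subfiniteness theorem of Chen and Ikoma [CI, Theorem 3.7], $V_\bullet$ lies in a finitely generated graded linear series $W_\bullet$ with the same field of ratios. Hence $\dim W_n=O(n^\kappa)$.

Clearing the denominators of the generators, we find a non-zero $\sigma\in H^0(B)$ such that $\sigma^nW_n\subseteq H^0(nL+nB)$. A basis of monomials gives $\widehat{\deg}(\sigma^nW_n)\geqslant-Cn^{\kappa+1}$. By Proposition 1.2(4), the quotient $\sigma^nW_n/\sigma^nV_n$ has maximal slope at most $Cn$, and $\sigma^n$ changes the norms on $V_n$ by at most $e^{nc}$. Therefore $D(n\overline L)\geqslant-Cn^{\kappa+1}$. ∎

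**Example 3.6.** Let $\Gamma$ be an elliptic curve over a number field. Let $\overline M$ be a non-torsion line bundle of degree zero on $\Gamma$, with its canonical metrics. It is relatively nef, and $(\overline M^2)<0$ by [Fa] and [Hr]. On $\Gamma\times\mathbb P^{d-1}$, put $\overline L=\overline M\boxtimes\overline{\mathcal O(1)}$. Then $r=d-1$, the space $H^0(nL)$ is zero for all $n\geqslant1$, and
$$(\overline L^{d+1})=\binom{d+1}{2}(\overline M^2)<0.$$
Together with Proposition 3.5, this proves Theorem A(3).

Now let $\overline A$ be relatively ample of large degree on $\Gamma$. The tautological bundle on $\mathbb P(M\oplus A)$ is relatively nef, with big underlying bundle. The space of sections of its $n$-th power has the quotient $H^0(\Gamma,(n-1)M+A)$, whose slope is of order $-n^2$ by Theorem 3.4. Thus the minimal slopes need not be bounded linearly in the big case.

## Chapter 4. Small numerical dimension

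Until §4.3 we keep the hypotheses of Chapter 2, and we allow finite extensions of $K$. We enlarge $k_0$ so that $nL+kA$ has no higher cohomology for $n\geqslant0$ and $k\geqslant k_0$.

### 4.1. A Lefschetz property

**Lemma 4.1.** *Assume $r\leqslant d-2$. There is $l_0$ such that $H^1(X,nL-lA)=0$ for all $l\geqslant l_0$ and all large $n$.*

*Proof.* **Step 1.** *Let $G\in|nL+jA|$ with $j\geqslant1$, and let $l>j+2d-4$. Then $H^0(G,(G+nL-lA)|_G)=0$.*

The argument is modelled on Ramanujam's connectedness lemma. Put $\Theta=(nL+A)^{d-2}$. Since $L^{d-1}$ is numerically trivial, comparing binomial coefficients gives
$$nL\cdot B\cdot\Theta\leqslant(d-2)\,A\cdot B\cdot\Theta\tag{4.1}$$
for every effective divisor $B$.

Suppose there is a non-zero section. Let $G'\leqslant G$ be a maximal subdivisor on which it vanishes, and put $B=G-G'\ne0$. The section comes from $\mathcal O_B(B+nL-lA)$, and by maximality it vanishes identically on no component of $B$. Hence $(B+nL-lA)\cdot B\cdot\Theta\geqslant0$.

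Put $a=A^2\Theta$ and $b=AB\Theta>0$. By (4.1), $b\leqslant AG\Theta\leqslant(j+d-2)a$. By (4.1) again and the Hodge index theorem,
$$(l-d+2)b\leqslant B^2\Theta\leqslant b^2/a\leqslant(j+d-2)b.$$
This contradicts the choice of $l$.

**Step 2.** Let $Y\in|A|$ be smooth. Since $L|_Y$ is not big, $H^0(Y,2nL+iA)=0$ for $i<0$. The restriction sequences give, for every $l'\geqslant0$,
$$h^1(2nL-l'A)\leqslant\sum_{i=0}^{k_0}h^0(Y,2nL+iA)\leqslant C_0n^r,$$
with $C_0$ independent of $l'$.

Choose $j\geqslant k_0$ with $v(j)>C_0$, and let $l>j+2d-4$. Suppose that $0\ne\xi\in H^1(nL-lA)$. By Step 1, the map $s\mapsto s\xi$ embeds $H^0(nL+jA)$ in $H^1(2nL-(l-j)A)$. This is impossible for large $n$. ∎

### 4.2. Norm of a product and restriction to a divisor

The next lemma is an adelic inequality of Izumi type. We use the notation of Chapter 1.

**Lemma 4.2.** *There are integrable functions $b_m$, with $\int b_m\,d\nu=O(m)$, such that*
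$$\|ss'\|\geqslant e^{-b_m(\omega)}\|s\|\,\|s'\|$$
*for all sections $s$ of $N$ and $s'$ of $N'$ over $K_\omega$, whenever $|N|,|N'|\leqslant m$.*

*Proof.* Multiplying by the sections $\rho$ and by coordinates reduces us to $N=N'=mH$. We may assume that $\pi$ is étale at a rational point $o$ above $(1:0:\cdots:0)$. The implicit function theorem gives an analytic section of $\pi$ through $o$ over an open polydisc of radius $e^{-c(\omega)}$. Here $c$ is a multiple of $\max_{a\in\Sigma}\ln^+|a|_\omega$, for a finite set $\Sigma\subset K$ containing $2$.

Put $\varrho=2^{-1_\infty}e^{-c}$. Write $s/x_0^m=\sum a_\alpha z^\alpha$, and let $\|s\|^\circ\leqslant\|s\|$ be the supremum of this function on the polydisc of radius $\varrho$. Then
$$\frac{\|ss'\|}{\|s\|\,\|s'\|}\geqslant\left(\frac{\|s\|^\circ\,\|s'\|^\circ}{\|s\|\,\|s'\|}\right)^{3^d}.\tag{4.2}$$
At non-Archimedean places this follows from the multiplicativity of the Gauss norm. At Archimedean places it follows from Poisson's inequality on the larger polydisc, whose kernel is at least $3^{-d}$ at points of the smaller one.

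A non-zero $s$ divides its norm, so it vanishes to order $O(m)$ at $o$. Choose exponents $\alpha$ with $|\alpha|=O(m)$ such that the $a_\alpha$ are coordinates on $H^0(mH)$. Put $\|s\|'=\max|a_\alpha|\varrho^{|\alpha|}$ over these exponents, so that $\|s\|'\leqslant\|s\|^\circ$. The degree for this norm family is $O(m^{d+1})$. By Proposition 1.3(2), the function
$$\Delta_m=\ln\big(\|\cdot\|_{\det}/\|\cdot\|'_{\det}\big)\geqslant0$$
has integral $O(m^{d+1})$.

Fix $s\neq0$, and consider $U=sP_m\subseteq H^0(X_\omega,2mH)$. By (1.2), the ratio $\|\cdot\|'/\|\cdot\|$ is at most $e^{Cm1_\infty}\|s\|^\circ/\|s\|$ on $U$. Apply Hadamard's inequality to an almost orthogonal basis adapted to $U$. It gives
$$\ln\frac{\|s\|}{\|s\|^\circ}\leqslant\frac{\Delta_{2m}}{\dim P_m}+Cm1_\infty.$$
The right side has integral $O(m)$, and (4.2) concludes the proof. ∎

**Proposition 4.3.** *If $r<d$, then $D(n\overline L+\overline E)=O(n^{r+2})$ for every $\overline E$.*

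*Proof.* By Proposition 1.3, only the lower bound is needed, and only for $\overline E=k\overline A$ with $k\geqslant k_0$ fixed. We use induction on $d$. The case $d=r+1$ is Proposition 1.3(2).

Let $d\geqslant r+2$. Choose $l>k+l_0$ such that $v(l)>2^rv(k)$, and a smooth $Y\in|lA|$. For large $n$, the restriction map
$$H^0(X,nL+kA)\longrightarrow H^0(Y,nL+kA)$$
is bijective: it is injective because $L$ is not big, and surjective by Lemma 4.1. We bound the norm of its inverse.

Fix $\omega$ and $0\ne s\in H^0(X_\omega,nL+kA)$. Let $W=H^0(X_\omega,2nL+(k+l)A)$, and let $U\subseteq W$ be the kernel of restriction to $Y$. For large $n$,
$$\dim U=h^0(2nL+kA)<h^0(nL+lA).$$
Choose a projection of $W$ with kernel $U$. Its norm can be taken at most $1+\dim U$ if $\omega$ is Archimedean, and arbitrarily close to $1$ otherwise. By the inequality on dimensions, its image contains $ss'$ for some non-zero $s'\in H^0(X_\omega,nL+lA)$.

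Up to the norm of the projection, $\|ss'\|$ is then at most the quotient norm of $ss'$. Lemma 4.2 and Theorem 2.1 give, up to the same factor,
$$e^{-b_{Cn}}\|s\|\,\|s'\|\leqslant\|ss'\|\leqslant e^{nc}\,\big\|s|_Y\big\|\,\|s'\|.$$
So the inverse of the restriction map has norm at most $e^{b_{Cn}+nc}$. By 0.2,
$$D_X(n\overline L+k\overline A)=D_Y(n\overline L+k\overline A)+O(n^{r+1}).$$
The numerical dimension of $L|_Y$ is $r$, so the induction hypothesis applies. ∎

### 4.3. Proofs of Theorems A and B

We return to general $X$. By Remark 3.3, Proposition 4.3 holds for $X$ as well.

*End of the proof of Theorem A, and proof of Theorem B(1).* If $r\leqslant d-2$, the left side of (HS) is zero for every $\overline E$. Theorem 3.4 then gives $(\overline L^{d+1})=0$. With Proposition 3.2, this proves Theorem A(2).

The numerical dimension does not increase under restriction. Applying what precedes to subvarieties, over the perfect closure of $K$, proves Theorem B(1). ∎

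*Proof of Theorem B(2).* Errors of size $O(n^{r+1}k^{d-r})$ are harmless, since $k/n\to0$.

**Step 1.** Assume the hypotheses of Chapter 2, and use induction on $d-r$. If $d=r+1$, choose $m_n$ in Lemma 3.1 such that
$$n\overline L+a\overline A\preceq n\overline L+k\overline A\preceq n\overline L+m_n\overline A_0,$$
where $a$ is fixed and large. Theorem 3.4 and Proposition 1.3(3) give the result.

If $d\geqslant r+2$, use (3.2). By Proposition 4.3, the first term on its right side is $O(n^{r+2})$, as is any bounded number of terms of the sum. The induction hypothesis applies to the remaining terms. Since
$$h_{\overline L}(A^{d-r-2}\cdot Y)=h_{\overline L}(A^{d-r-1}),\qquad\sum_{j\leqslant k}j^{d-r-2}\sim\frac{k^{d-r-1}}{d-r-1},$$
the assertion follows.

**Step 2.** In general, by (3.1) and the projection formula, it suffices to prove the formula on $Z$ with $f^*\overline A$ in place of $\overline A$. Let $\overline B$ be an adelic line bundle on $Z$ with $B$ very ample. Since $f^*A$ is big, $bf^*A-B$ is effective for some $b$. For large $q$, the bundle $\overline A_q=qf^*\overline A+\overline B$ has very ample underlying bundle, and
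$$nf^*\overline L+\Big(\Big\lfloor\frac k{q+b}\Big\rfloor-1\Big)\overline A_q\ \preceq\ f^*(n\overline L+k\overline A)\ \preceq\ nf^*\overline L+\Big(\Big\lfloor\frac kq\Big\rfloor+2\Big)\overline A_q.$$
Apply the first bound of Proposition 1.3(3) and Step 1, and then let $q\to\infty$. ∎

## Chapter 5. Positive characteristic

We assume the hypotheses of Theorem C, so that all places are non-Archimedean. Let $\mathcal V$ be the space of real sequences modulo those that are $o(n^{r+1})$. For a finite morphism $f:Z\to X$ from a variety and an adelic line bundle $\overline B$ on $Z$, put
$$D_{f,B}(k)=\Big(D_Z\big(\overline B+f^*(n\overline L+k\overline A)\big)\Big)_n\in\mathcal V.$$
By 0.4, this does not depend on the metrics of $B$ and $A$.

### 5.1. Additivity

**Proposition 5.1.** *If $\sum a_i[f_{i*}B_i]=0$ in the Grothendieck group $G_0(X)$ of coherent sheaves, then $\sum a_iD_{f_i,B_i}(k)=0$ for all large $k$.*

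*Proof.* The relation comes from finitely many short exact sequences. For large $k$, Fujita's theorem makes their twists by $nL+kA$ exact on sections for all $n$. They give an isomorphism
$$\bigotimes_i\det H^0\big(f_{i*}B_i(nL+kA)\big)^{\otimes a_i}\simeq K.$$
Let $e_n(\omega)$ be the logarithm of its norm for the supremum norms. This function is measurable, and we must show that $\int e_n\,d\nu=o(n^{r+1})$.

Choose a model, and give all the spaces of sections their lattice norms. For a flat extension of a short exact sequence, the sequence of lattices is left exact. Its cokernel is negligible by Proposition 2.4, once $k$ exceeds a bound independent of the model. The spaces have dimension $O(n^r)$. For the lattice norms, the logarithm of the norm of our isomorphism is therefore
$$O\Big(n^r\big(\delta+\big|\ln|t|\big|\big)\Big),\tag{5.1}$$
provided that the chosen extension of $nL+j_1A$ is $\delta$-positive.

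For a model over $K$ we may take $\delta=(n+1)c$. Lemma 2.5(1) and Proposition 1.2(1) then give $|e_n|\leqslant n^{r+1}c$.

Now fix $\omega$ and $\varepsilon>0$. Approximate the metrics of $\overline L+\overline A_0$ and $\overline A_0$ by metrics $\max|s_j|^{1/q}$, with sections $s_j$ over $\mathbb K$. Add the corresponding projective spaces to the product. The new model carries an extension $\mathscr L'$ of $qL$ whose metric is within $q\varepsilon$ of the given one. Extend $nL$ by
$$\mathscr L'^{\lfloor n/q\rfloor}\otimes\mathscr L^{\,n-q\lfloor n/q\rfloor}.$$
Then $\delta\leqslant\varepsilon n+O(1)$ in (5.1). By Lemma 2.5(2), the lattice norms and the supremum norms over $\mathbb K$ are at distance at most $\varepsilon n+O(1)$.

The supremum norms over $\mathbb K$ are also at distance $o(n)$ from the scalar extensions of those over $K_\omega$. To see this, use affinoid domains on which the metric of $L$ is almost constant, as in the proof of (1.4). They are geometrically reduced, so the two norms are equivalent on each of them.

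Thus $\limsup|e_n(\omega)|/n^{r+1}\leqslant C\varepsilon$, with $C$ independent of $\varepsilon$. Dominated convergence concludes the proof. ∎

### 5.2. Proof of Theorem C

Since $([A]-1)^{d+1}=0$ on $G_0(X)$, Proposition 5.1 shows that $D_{f,B}(k)$ is a polynomial in $k$, with values in $\mathcal V$, for large $k$. Its constant term defines a linear map
$$\chi:G_0(X)_{\mathbb Q}\longrightarrow\mathcal V.$$
For $E$ as in Theorem C, $\chi([E])$ is the class of the sequence $D(n\overline L+\overline E)$.

We use the Frobenius morphism as an Adams operation, as in [PR]. Let $F$ be the absolute Frobenius of $X$, which is finite because $K$ is perfect. For a subvariety $Z$, one has $F_*\mathcal O_Z=f_*\mathcal O_{Z'}$, where $Z'$ is $Z$ with $\lambda\in K$ acting as $\lambda^p$. Under the identification $H^0(Z',f^*N)=H^0(Z,pN)$, the norm on the left is the $p$-th root of the norm on the right. Therefore
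$$\chi(F_*\xi)(n)=p^{-1}\chi(\xi)(pn)\qquad(\xi\in G_0(X)_{\mathbb Q}).\tag{5.2}$$

The Riemann–Roch map $\tau:G_0(X)_{\mathbb Q}\to\bigoplus_jCH_j(X)_{\mathbb Q}$ is an isomorphism that commutes with proper direct images. It sends $[\mathcal O_Z]$ to $[Z]$ plus terms of lower dimension [Ful, §18.3]. Write $[E]=\sum\xi_j$ with $\tau(\xi_j)=\tau_j(E)$. Then $F_*\xi_j=p^j\xi_j$, and $\xi_j$ is a combination of classes $[\mathcal O_Z]$ with $\dim Z\leqslant j$.

For $j<r$, Proposition 1.3(2) gives $\chi(\xi_j)=0$. For $j\geqslant r$, choose a sequence representing $\chi(\xi_j)$. Theorem A(1), applied to the subvarieties $Z$, shows that
$$u(n)=\chi(\xi_j)(n)-\frac{h_{\overline L}(\tau_j(E))}{(j+1)!}\,n^{j+1}$$
is $o(n^{j+1})$. For $j=r$ this is the estimate we need.

For $j>r$, formula (5.2) gives $u(pn)=p^{j+1}u(n)+o(n^{r+1})$. Tate's telescoping argument then yields
$$u(n)=\sum_{i\geqslant0}p^{-(i+1)(j+1)}\Big(p^{j+1}u(p^in)-u(p^{i+1}n)\Big)=o(n^{r+1}).$$
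Hence
$$D(n\overline L+\overline E)=\sum_{j\geqslant r}\frac{h_{\overline L}(\tau_j(E))}{(j+1)!}\,n^{j+1}+o(n^{r+1}).$$
By Theorem B(1), the terms with $j\geqslant r+2$ vanish. This proves Theorem C. ∎
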